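\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Nb}{\mathrm{Nb}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\View}{\mathrm{View}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the Critical Eavesdropper Intensity for\\ Secrecy in Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work determines the order of the eavesdropper intensity at which information theoretic secrecy ceases to exist in a large wireless network. Legitimate nodes and colluding eavesdroppers form Poisson processes of intensities $1$ and $\lambda_e$ in a square of area $n$, with path loss exponent $\alpha>2$ and static Rayleigh fading. Besides thermal noise, the receivers pick up radiation from noise emitters of arbitrarily small power $J$. First, it is shown that if the eavesdroppers are passive, the emitters are a sufficiently dense part of the environment, and $\lambda_e$ exceeds a constant times $J^{-2/\alpha}$, then the network breaks into clusters of polylogarithmic diameter between which the secrecy capacity is exactly zero. This holds for every protocol, with unlimited power, cooperation, artificial noise, feedback and public discussion. If the eavesdroppers emit the noise themselves, a constant times $J^{-1/\alpha}$ suffices. Secondly, both thresholds are shown to have the right order: below a smaller constant times the same quantities, all but an arbitrarily small fraction of the nodes achieve a secure rate of $\Omega(1/\sqrt n)$. The converse rests on a reduction of the wireless medium to a public channel, and on a multi-scale analysis of the channel matrices between Poisson processes.
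\end{abstract}

\section{Introduction}

\subsection{Background}

Multi-hop forwarding gives each of $n$ randomly placed nodes a rate of order $1/\sqrt n$ \cite{GK,FDTT}, and cooperation can give more when the attenuation is low \cite{OLT}. Koyluoglu, Koksal and El Gamal \cite{KKG} asked whether such rates can be made secret, in the sense of Shannon \cite{Shannon} and Wyner \cite{Wyner}, without pre-distributed keys. They showed that $\Omega(1/\sqrt n)$ remains achievable for eavesdropper intensity $\lambda_e=o((\log n)^{-2})$, and for slightly smaller intensity under collusion. Among the problems they left open are the dependence of the secure throughput on $\lambda_e$, the value of cooperation, and the effect of active eavesdroppers.

Later work found stronger schemes. Artificial noise and secret sharing remove the need to know where the eavesdroppers are \cite{VGT,CGLT}. Zhang, Fu and Wang \cite{ZFW} used self-interference cancellation to obtain a throughput that decreases with the intensity of colluding eavesdroppers. Mirmohseni and Papadimitratos \cite{MP} used cooperative beamforming. Active eavesdroppers have been studied on individual links, e.g., in \cite{AW,LPC}.

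Much less is known about what is impossible. The secrecy graph, whose edges are the links with positive one-way secrecy capacity, stops percolating at a finite eavesdropper intensity \cite{Haenggi,PW,SH,VI}. This does not bound the secrecy capacity of the network. By Maurer's theorem \cite{Maurer}, feedback extracts a key from a link even when the eavesdropper has the better channel. Nodes may also beamform into the null space of the eavesdroppers, or jam them, and every pair of nodes is joined by a nonzero gain. Upper bounds derived in a link-by-link SINR model, as in \cite{ZFW}, do not cover all such strategies. A percolation threshold for secret correlations is studied in \cite{LG}, but for networks of independent links. To our knowledge, no earlier result rules out long-range secrecy in a random wireless network for all protocols.

\subsection{Contributions}

We prove such a result and show that it is tight up to a constant factor in $\lambda_e$. The only addition to the usual channel model is that some part of the noise, however small, is \emph{radiated}. It comes from emitters of power $J\le1$ per symbol, in units of the thermal noise. In the \emph{passive model} the emitters belong to the environment, and nobody knows their signals. In the \emph{active model} the emitters are the eavesdroppers. Define
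\begin{equation}\label{eq:star}
\lambda^*=J^{-2/\alpha}\quad\text{(passive model)},\qquad
\lambda^*=J^{-1/\alpha}\quad\text{(active model)}.
\end{equation}
The results are the following.

1) If $\lambda_e\ge c_1\lambda^*$, the nodes split into clusters of polylogarithmic diameter with the following property. Under any protocol, the eavesdroppers learn at least as much about a message as all the nodes outside the cluster of its source taken together (Theorem~\ref{thm:converse}). The secrecy capacity of almost every source-destination pair is therefore zero. With pre-distributed keys, the total number of secret bits is bounded by the key length, as in Shannon's noiseless model. In the passive model this result requires the emitters to outnumber the nodes by a constant factor that depends only on $\alpha$.

2) If $\lambda_e\le c_0\lambda^*$, then all but a fraction $\delta$ of the nodes achieve a secure rate of $\Omega(1/\sqrt n)$, where $c_0$ depends on $\delta$ (Theorem~\ref{thm:direct}). For $\alpha>4$, the scheme in the active model also withstands arbitrary adaptive attack signals of peak power $J$.

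The two results describe a phase transition of the secrecy capacity itself. They also show that the customary assumption of independent receiver noises is a singular limit. With $J=0$ every constant intensity can be tolerated, whereas any $J>0$ creates a finite threshold that no increase in transmit power can move.

We use several known ideas. Public discussion cannot create a secret between parties whom a degraded eavesdropper sees as independent; this is the principle behind the intrinsic information of Maurer and Wolf \cite{MW} (see also \cite{Maurer,AC}, and \cite{BR} for its use against a physical key distribution proposal). Lemma~\ref{lem:public} is a classical network counterpart of the separability criterion for Gaussian states \cite{WW}, whose role in key distillation is studied in \cite{NA}. The random local scale of Section~\ref{sec:converse} is in the spirit of the partitions into good cubes used in stochastic homogenization \cite{AD}. The achievability proof combines reverse reconciliation \cite{Maurer,Grosshans} with the highways of \cite{FDTT,KKG}. The main new step is to show that a constant intensity of eavesdroppers resolves all transmitters simultaneously, with losses that are only local, although the network contains arbitrarily large eavesdropper-free regions and the gains decay only polynomially.

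\subsection{Organization}

Section~\ref{sec:model} describes the models. Section~\ref{sec:converse} proves the converse and Section~\ref{sec:direct} the achievability result. Section~\ref{sec:conclusion} concludes, and the probabilistic estimates are proved in the appendices.

\section{Network Models}\label{sec:model}

\subsection{Channel Model}

The network occupies a square $\Lambda$ of area $n$. The legitimate nodes $\Lc$ and the eavesdroppers $\Ec$ are independent Poisson processes on $\Lambda$ with intensities $1$ and $\lambda_e$. The set of emitters is $\Bc$. In the passive model, $\Bc$ is a third independent Poisson process with a fixed intensity $\lambda_b$. In the active model, $\Bc=\Ec$.

The gain between distinct points $u,v$ at distance $d_{uv}$ is
\[
h_{uv}=h_{vu}=d_{uv}^{-\alpha/2}\xi_{uv},\qquad \alpha>2,
\]
where the $\xi_{uv}$ are i.i.d.\ $\CN(0,1)$ over unordered pairs and constant in time. We put $h_{uu}=0$, and write $H[\Yc,\Xc]$ for the matrix of gains with rows $\Yc$ and columns $\Xc$. At each channel use,
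\begin{align}
Y_\Lc&=H[\Lc,\Lc]X+H[\Lc,\Bc]V+Z_\Lc,\\
Y_\Ec&=H[\Ec,\Lc]X+H[\Ec,\Bc]V+Z_\Ec .
\end{align}
Here $X$ is the vector of legitimate inputs. The entries of $Z_\Lc,Z_\Ec$ are $\CN(0,1)$ and those of $V$ are $\CN(0,J)$, all independent across points and time. The eavesdroppers collude, and we refer to them jointly as the adversary. In the active model the adversary knows $V$ and can subtract it from $Y_\Ec$.

\subsection{Protocols and Secrecy}

The \emph{view} of a node consists of its messages, its private randomness and everything it has received. Messages and private randomness are independent across nodes. In a protocol, each input is a function of the current view of its transmitter. We write $\View(\Sc)$ for the joint final view of a set $\Sc$ of nodes. The view of the adversary, $\View(\Ec)$, consists of all its channel outputs, all public messages, and $V$ in the active model. All gains are known to everybody, and relays are trusted.

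A rate $R$ is securely achievable for a pair if a uniform message $W$ of $NR$ bits can be delivered in $N$ channel uses with vanishing error probability and with $I(W;\View(\Ec))/N\to0$ as $N\to\infty$. The secrecy capacity is the supremum of such rates.

For the converse, nodes are full-duplex, have no power constraint, and may exchange any number of authenticated public messages for free between channel uses. For achievability, nodes are half-duplex, have average power $P>0$, and have no public channel.

The term w.h.p.\ means with probability tending to one as $n\to\infty$, over the positions and the fading. Matrix norms are operator norms, and $\succeq$ is the positive semidefinite order. In Section~\ref{sec:converse}, the letters $c,C$ denote positive constants that depend only on $\alpha$ and $\lambda_b$.

\section{Above the Critical Intensity}\label{sec:converse}

The converse has four steps.
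\begin{enumerate}
\item Lemma~\ref{lem:public} gives a matrix condition under which a cut of the network is no more useful than a public channel.
\item Lemma~\ref{lem:regular} shows that most dyadic squares have well-behaved channel matrices, and Lemma~\ref{lem:clusters} shows that the others form small clusters.
\item Lemma~\ref{lem:resolve} shows that the eavesdroppers resolve all transmitters at once. By reciprocity, it also shows that the radiated noise covers all receive directions.
\item Lemma~\ref{lem:cross} bounds the channel between different clusters.
\end{enumerate}

The first lemma is stated for a set of transmitters $\Tc\supseteq\Lc$. Members of $\Tc\setminus\Lc$ receive nothing and send independent private noise.

\begin{lemma}[Reduction to a Public Channel]\label{lem:public}
Suppose that at each channel use
\[
Y_\Lc=H[\Lc,\Tc]\tilde X+A+A'+Z_\Lc ,
\]
where $\tilde X$ is the input of $\Tc$, and that the adversary can compute $A$, $A'$ and $U=\tilde X+E$ from its view and its private randomness. Suppose that $A\sim\CN(0,\Phi)$ and $E\sim\CN(0,\Gamma^{-1})$ with $\Phi,\Gamma$ positive diagonal, and that $A,A',E,Z_\Lc$ are independent of each other, of $\tilde X$ and of the past. Partition $\Tc$ into $\Sc_1,\Sc_2$, put $\Lc_a=\Lc\cap\Sc_a$, and use the subscript $a$ for restrictions to side $a$. If
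\begin{equation}\label{eq:cut}
\big\|\Phi_a^{-1/2}H[\Lc_a,\Sc_b]\,\Gamma_b^{-1/2}\big\|\le\tfrac12
\qquad\text{for }(a,b)=(1,2),(2,1),
\end{equation}
then every protocol and every message $W$ originating in $\Lc_1$ satisfy
\begin{equation}\label{eq:dominate}
I(W;\View(\Lc_2))\le I(W;\View(\Ec)).
\end{equation}
If the two sides share a discrete key $\kappa$ in advance, the same holds with the entropy of $\kappa$ added to the right side.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:cut}, the covariance of $H[\Lc_a,\Sc_b]E_b$ is at most $\Phi_a/4$. The adversary draws an independent Gaussian vector $E'_a$ such that $D_a=H[\Lc_a,\Sc_b]E_b+E_a'$ has covariance exactly $\Phi_a/4$. It then computes
\[
F_a=H[\Lc_a,\Sc_b]U_b+E'_a+\tfrac12A_a
   =H[\Lc_a,\Sc_b]\tilde X_b+\big(\tfrac12A_a+D_a\big).
\]
In terms of $F_a$, the signal received on side $a$ is
\begin{equation}\label{eq:split}
Y_a=H[\Lc_a,\Sc_a]\tilde X_a+A'_a+F_a+\big(\tfrac12A_a-D_a\big)+Z_a .
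\end{equation}
The vectors $\frac12A_a$ and $D_a$ are independent circular Gaussians with the same covariance, so their sum and difference are independent. Since $\Phi$ and $\Gamma$ are diagonal, the four vectors $\frac12A_a\pm D_a$, $a=1,2$, are mutually independent.

Let $\Omega$ consist of $F_1,F_2,A'$ at all times, together with the public messages. Consider two parties, one for each side, who have independent private randomness and only a public channel. At each time, $A'$ is drawn as a public coin. Party $b$ draws the noise $\frac12A_a+D_a$ privately and announces $F_a$. Party $a$ draws $\frac12A_a-D_a$ and $Z_a$ privately and computes $Y_a$ from \eqref{eq:split}. This reproduces the joint law of $\View(\Lc_1)$, $\View(\Lc_2)$ and $\Omega$.

Each announcement is generated from the data of one party and the earlier announcements. Conditioning on it therefore preserves the independence of the data of the two parties. By induction, $W\to\Omega\to\View(\Lc_2)$ is a Markov chain. As $\Omega$ is a randomized function of $\View(\Ec)$, data processing gives \eqref{eq:dominate}. With a shared key the chain is $W\to(\Omega,\kappa)\to\View(\Lc_2)$, and $I(W;\Omega,\kappa)$ exceeds $I(W;\Omega)$ by at most the entropy of $\kappa$.
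\end{IEEEproof}

It remains to find diagonal matrices $\Gamma,\Phi$ and cuts that satisfy \eqref{eq:cut}. Let $\Tc=\Lc$ in the active model and $\Tc=\Lc\cup\Bc$ in the passive model. We consider the following \emph{pairs} $(\Xc,\Yc)$ of disjoint point processes:
\[
(\Lc,\Ec)\ \text{ in the active model};\qquad
(\Tc,\Ec)\ \text{ and }\ (\Lc,\Bc)\ \text{ in the passive model}.
\]
For a pair, $\tau\ge1$ and $\lambda$ denote the intensities of $\Xc$ and $\Yc$. An integer $M=M(\alpha)\ge1$ will be fixed in Lemma~\ref{lem:resolve}. We put
\[
\lambda_0=2304M^2,\qquad p=\frac{8(\alpha+1)}{\alpha-2},
\]
and assume in Lemmas~\ref{lem:regular}--\ref{lem:cross} that $\lambda\ge\lambda_0\tau$ for each pair.

Let $L\ge6M$ be a large constant. Write $\sqrt n=2^K\ell_0$ with $\ell_0\in[L,2L)$, and let $\ell_k=2^k\ell_0$. The squares of \emph{level} $k$, $0\le k\le K$, are the dyadic subsquares of $\Lambda$ of side $\ell_k$. For such a square $Q$, let $Q^+$ be its parent, with $\Lambda^+=\Lambda$. Let $\Nb(Q)$ be the union of the squares of the same level that are at most $M$ steps from $Q$ in each coordinate. Then $\Nb(Q)\subseteq\Nb(Q^+)$, and we put $\Ann(Q)=\Nb(Q^+)\setminus\Nb(Q)$. For $Q$ of side $\ell$ we use three geometric facts:
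\begin{itemize}
\item Points of $\Ann(Q)$ are at distance at least $M\ell$ from $Q$.
\item Points of $\Nb(Q^+)$ are within distance $6M\ell$ of every point of $Q$.
\item $\Nb(Q^+)$ has area at most $36M^2\ell^2$, and a point lies in $\Nb(Q^+)$ for at most $36M^2$ squares $Q$ of a given level.
\end{itemize}

A square $Q$ of side $\ell$ is \emph{regular} if it satisfies (R1) and (R2) for each pair, and also (R3).
\begin{itemize}
\item[(R1)] The matrix $H[\Yc\cap Q,\Xc\cap\Nb(Q)]$ has a left inverse whose rows indexed by $\Xc\cap Q$ form a matrix $L_Q$ with
\[
\|L_Q\|^2\le C_1\lambda^{-1}\ell^{\alpha-2}
\qquad\text{and}\qquad
\|L_Q\|^2\le C_2\lambda^{-\alpha/2}\ell^{\alpha}.
\]
\item[(R2)] $\|H[\Yc\cap Q,\Xc\cap\Ann(Q)]\|^2\le C_1\lambda M^{-\alpha}\ell^{2-\alpha}$.
\item[(R3)] $\|H[\Tc\cap Q,\Tc\cap\Ann(Q)]\|^2\le C_2\ell^{2-\alpha}$. If $Q$ has level $0$, also $\|H[\Tc\cap Q,\Tc\cap\Nb(Q)]\|\le C_3$.
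\end{itemize}

\begin{lemma}[Regular Squares]\label{lem:regular}
There are $C_1$, depending only on $\alpha$, and $C_2$, depending only on $\alpha,M,\lambda_b$, with the following property. For every sufficiently large $L$ there is $C_3$ such that each square, of side $\ell$, is irregular with probability at most $e^{-\ell^2/4}$. The constants and the required size of $L$ do not depend on $n$ or $\lambda_e$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:matrices}.
\end{IEEEproof}

To each square of side $\ell$ we attach the disc of radius $3\ell^p$ around its center. Two points of $\Tc$ are in the same \emph{cluster} if they lie in the same connected component of the union of the discs of irregular squares. A point outside this union is a cluster by itself.

\begin{lemma}[Small Clusters]\label{lem:clusters}
If $L$ is large enough, then w.h.p.\ all irregular squares have side at most $\log n$, and all clusters have diameter at most $C(\log n)^{p+1}$.
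\end{lemma}

\begin{IEEEproof}
There are at most $2n$ squares, so the first claim follows from Lemma~\ref{lem:regular} and the union bound. Assume that it holds, and put $\rho_k=3\ell_k^p$.

In a component of the union, select disjoint discs greedily, in order of decreasing radius. Every disc of the component meets a selected disc that is at least as large. Hence the selected discs, with their radii tripled, cover the component and have a connected union. If the component has diameter greater than $18t(\log n)^p$, a shortest path in their intersection graph yields $t$ irregular squares whose discs are disjoint and whose consecutive tripled discs intersect.

The regularity of $Q$ is determined by the points in $\Nb(Q^+)$ and the fading between them, and $\Nb(Q^+)$ lies in the disc of $Q$. So squares with disjoint discs are irregular independently. The first square of the sequence can be chosen in at most $n$ ways at each level. After a square of level $k$, a square of level $j$ can be chosen in at most $(6\rho_k+6\rho_j+1)^2\le169\rho_k^2\rho_j^2$ ways. The expected number of sequences is thus at most
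\[
n\Big(\sum_{k\ge0}169\rho_k^4e^{-\ell_k^2/4}\Big)^t\le n2^{-t}
\]
for large $L$. Take $t=\lceil2\log_2n\rceil$.
\end{IEEEproof}

We now fix a realization that satisfies Lemma~\ref{lem:clusters}, with $n$ large. Denoting the center and side of $Q$ by $z_Q$ and $\ell_Q$, define
\[
r(z)=\max\Big\{0,\ \max_{Q\text{ irregular}}\big(2\ell_Q^p-|z-z_Q|\big)\Big\}.
\]
This function is $1$-Lipschitz and is smaller than $\ell_K^p$ everywhere. The \emph{local scale} $s_z$ is the smallest $\ell_k$ with $r(z)<\ell_k^p$. For any of our point sets, $S$ denotes the diagonal matrix of the local scales of its points. Note that $S\succeq I$.

The next lemma is the core of the converse. Its point is that an irregular region damages only the weights of nearby points.

\begin{lemma}[Simultaneous Resolution]\label{lem:resolve}
If $M=M(\alpha)$ is large enough, then for each pair, with $G=H[\Yc,\Xc]$, and for $b\in\{0,\alpha+1\}$,
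\begin{equation}\label{eq:resolve}
G^*S^{-b}G\ \succeq\ c\,\lambda^{\alpha/2}\,S^{-(\alpha+b+1)} .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Fix a vector $x$ indexed by $\Xc$. Put $\Delta=\|S^{-b/2}Gx\|$ and $\sigma=(\alpha+b)/2$. Let $u(t)$ be the norm of the restriction of $x$ to the points with $r<t$, and let
\[
u^*=\sup_{t\ge\ell_0^p}t^{-\sigma/p}u(t)<\infty .
\]
We derive an inequality that bounds $u^*$ in terms of itself.

Fix $k\le K$. Let $\Qc_k$ be the set of squares of level $k$ that contain a point of $\Xc$ with $r<\ell_k^p$. For $Q\in\Qc_k$ and $j\ge k$, let $Q^j$ be the square of level $j$ containing $Q$. Every $Q^j$ is regular, since otherwise $r\ge2\ell_j^p-\ell_j\ge\ell_k^p$ throughout $Q$. The sets $\Nb(Q)$ and $\Ann(Q^j)$, $j\ge k$, partition $\Lambda$. Applying $L_Q$ to the signal received in $Q$ therefore gives
\begin{equation}\label{eq:local}
x_{Q}=L_Q(Gx)_{Q}-\sum_{j\ge k}L_Q\,H[\Yc\cap Q,\Xc\cap\Ann(Q^j)]\,x_{\Ann(Q^j)},
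\end{equation}
where subscripts denote restriction to a region. We take the Euclidean norm of \eqref{eq:local} jointly over all $Q\in\Qc_k$. The left side is at least $u(\ell_k^p)$.

Every point of a square in $\Qc_k$ has $r<\ell_k^p+2\ell_k\le\ell_{k+1}^p$, and so has local scale at most $2\ell_k$. By the second bound in (R1), the first term on the right has norm at most $C\lambda^{-\alpha/4}\ell_k^{\sigma}\Delta$.

For the $j$th term of the sum, use the first bound in (R1), group the squares $Q$ by their ancestor $Q^j$, and apply (R2) to that ancestor. Every point of $\Ann(Q^j)$ has $r<\ell_k^p+6M\ell_j$, and is counted for at most $36M^2$ ancestors. The norm of this term is therefore at most
\[
\sqrt{C_1\lambda^{-1}\ell_k^{\alpha-2}}\cdot
\sqrt{C_1\lambda M^{-\alpha}\ell_j^{2-\alpha}}\cdot6M\,u(\ell_k^p+6M\ell_j).
\]
The factors of $\lambda$ cancel, and we obtain
\begin{equation}\label{eq:recursion}
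u(\ell_k^p)\le C\lambda^{-\alpha/4}\ell_k^\sigma\Delta
+6C_1M^{1-\alpha/2}\sum_{j\ge k}2^{-(j-k)(\alpha-2)/2}\,u(\ell_k^p+6M\ell_j).
\end{equation}

Since $6M\ell_k\le\ell_k^p$ and $\sigma/p\le(\alpha-2)/8$, we have
\[
u(\ell_k^p+6M\ell_j)\le u(2^{j-k+1}\ell_k^p)\le u^*\ell_k^\sigma\,2^{(j-k+1)(\alpha-2)/8}.
\]
The sum in \eqref{eq:recursion} is thus at most $C_\alpha u^*\ell_k^\sigma$, where $C_\alpha$ depends only on $\alpha$. Also $u^*\le2^\sigma\max_{k\le K}\ell_k^{-\sigma}u(\ell_k^p)$, because $u$ is nondecreasing and is constant beyond $\ell_K^p$. As $\sigma\le\alpha+1$,
\[
u^*\le C\lambda^{-\alpha/4}\Delta+2^{\alpha+1}\cdot6C_1C_\alpha M^{1-\alpha/2}\,u^* .
\]
The constant $C_1$ does not depend on $M$, and $\alpha>2$. We may therefore fix $M$ so that the coefficient of $u^*$ on the right is at most $1/2$. Then $u^*\le C\lambda^{-\alpha/4}\Delta$, and
\[
\sum_{i\in\Xc}s_i^{-2\sigma-1}|x_i|^2
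\le\sum_{k\le K}\ell_k^{-2\sigma-1}u(\ell_k^p)^2
\le2(u^*)^2\le C\lambda^{-\alpha/2}\Delta^2 .
\]
This is \eqref{eq:resolve}.
\end{IEEEproof}

\begin{lemma}[Channel Between Clusters]\label{lem:cross}
If $\Sc_1$ is a union of clusters and $\Sc_2=\Tc\setminus\Sc_1$, then
\[
\big\|S^{\alpha+1}H[\Sc_2,\Sc_1]\,S^{\alpha+1}\big\|\le C .
\]
\end{lemma}

\begin{IEEEproof}
Let $x=S^{\alpha+1}\tilde x$ be supported on $\Sc_1$ and $y=S^{\alpha+1}\tilde y$ on $\Sc_2$, and write $H=H[\Tc,\Tc]$. Sorting the entries of $H$ by scale gives
\begin{equation}\label{eq:sort}
y^*Hx=\sum_{Q\text{ of level }0}y_Q^*Hx_{\Nb(Q)}
+\sum_{j\ge0}\ \sum_{Q\text{ of level }j}y_Q^*Hx_{\Ann(Q)} .
\end{equation}
Consider a nonzero term, belonging to a square $Q$ of level $j$. Then $\Nb(Q^+)$ meets two clusters, so it is not contained in the disc of any irregular square. In particular $Q$ is regular.

Suppose that $z\in\Nb(Q^+)$ has $r(z)>0$, attained by an irregular square of side $\ell'$. The disc of that square contains all points within distance $(\ell')^p$ of $z$, while $\Nb(Q^+)$ has diameter at most $12M\ell_j$. Hence $(\ell')^p<12M\ell_j$ and $r(z)<24M\ell_j$. It follows that every point of $\Nb(Q^+)$ has local scale at most $C\ell_j^{1/p}$.

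By (R3), the term is therefore bounded in absolute value by
\[
C\ell_j^{-(\alpha-2)/2}\,\ell_j^{2(\alpha+1)/p}\,\|\tilde y_Q\|\,\|\tilde x_{\Nb(Q^+)}\|
=C\ell_j^{-(\alpha-2)/4}\|\tilde y_Q\|\,\|\tilde x_{\Nb(Q^+)}\| .
\]
This also covers the first sum in \eqref{eq:sort}, since $\ell_0<2L$. The Cauchy--Schwarz inequality and the bounded overlap of the sets $\Nb(Q^+)$ show that level $j$ contributes at most $C\ell_j^{-(\alpha-2)/4}\|\tilde y\|\|\tilde x\|$. These contributions are summable.
\end{IEEEproof}

We can now state the main result. It holds for all $J>0$, and $J$ and $\lambda_e$ may depend on $n$.

\begin{theorem}\label{thm:converse}
Let $\alpha>2$, and in the passive model let $\lambda_b\ge\lambda_0(\alpha)$. There is a constant $c_1$, depending only on $\alpha$ and $\lambda_b$, such that the following holds w.h.p.\ whenever
\[
\lambda_e\ge c_1\max\{1,\lambda^*\}.
\]
The legitimate nodes can be partitioned into clusters of diameter $O((\log n)^{p+1})$ such that, for every protocol, every cluster $\mathcal C$ and every message $W$ originating in $\mathcal C$,
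\[
I(W;\View(\Lc\setminus\mathcal C))\le I(W;\View(\Ec)).
\]
In particular, the secrecy capacity between any two nodes in different clusters is zero.
\end{theorem}

\begin{IEEEproof}
For large $c_1$, each pair satisfies $\lambda\ge\lambda_0\tau$, so the preceding lemmas apply. Let $\Sc_1$ be a cluster of $\Tc$ and $\Sc_2$ its complement. We verify the hypotheses of Lemma~\ref{lem:public}.

We use two elementary operations. First, if $G^*G\succeq\Gamma$, then zero forcing followed by the addition of independent noise turns $Gx+Z$ into $x+E$ with $E\sim\CN(0,\Gamma^{-1})$. Second, anyone who knows a centered Gaussian vector with covariance $\Sigma\succeq\Phi$ can split it as $A+A'$, with independent $A\sim\CN(0,\Phi)$ and $A'\sim\CN(0,\Sigma-\Phi)$, by sampling $A$ from its conditional law given the sum.

\emph{Active model.} Let $G=H[\Ec,\Lc]$. By Lemma~\ref{lem:resolve},
\[
G^*G\succeq\Gamma:=c\lambda_e^{\alpha/2}S^{-(\alpha+1)} .
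\]
After subtracting its own signals, the adversary thus obtains $U=X+E$. It also knows the radiated noise $G^TV$ at the legitimate receivers. This has covariance $J\,\overline{G^*G}\succeq\Phi:=J\Gamma$, so it can be split as $A+A'$. By Lemma~\ref{lem:cross} and reciprocity, both norms in \eqref{eq:cut} are at most $CJ^{-1/2}\lambda_e^{-\alpha/2}$. This is at most $1/2$ if $\lambda_e\ge c_1J^{-1/\alpha}$ and $c_1$ is large.

\emph{Passive model.} Let $G=H[\Ec,\Tc]$, so that $Y_\Ec=G(X,V)+Z_\Ec$. By Lemma~\ref{lem:resolve}, $G^*G\succeq2\Gamma$ with $\Gamma=\diag(\gamma_v)$ and $\gamma_v=c\lambda_e^{\alpha/2}s_v^{-(\alpha+1)}$. The adversary first forms an observation of $(X,V)$ with noise covariance $(2\Gamma)^{-1}$. Adding and subtracting one independent $\CN(0,(2\Gamma)^{-1})$ vector gives two observations with independent noises, each of covariance $\Gamma^{-1}$.

For $v\in\Bc$, let $\hat V_v$ be the conditional mean of $V_v$ given coordinate $v$ of the first observation, and let $\tilde V_v=V_v-\hat V_v$. All the variables $\hat V_v,\tilde V_v$ are independent. We regard emitter $v$ as a transmitter that sends $\tilde V_v$, so $\tilde X=(X,\tilde V)$. Subtracting $\hat V$ from the second observation gives $U=\tilde X+E$, with $E$ independent of $(\hat V,\tilde V)$.

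For large $c_1$ we have $Jc\lambda_e^{\alpha/2}\ge1$, and hence
\[
\mathrm{Var}(\hat V_v)=\frac{J^2\gamma_v}{1+J\gamma_v}
\ge\frac J2\min\{1,J\gamma_v\}\ge\frac J2\,s_v^{-(\alpha+1)} .
\]
Apply Lemma~\ref{lem:resolve} to the pair $(\Lc,\Bc)$ with $b=\alpha+1$, and take complex conjugates. This shows that the vector $H[\Lc,\Bc]\hat V$, which the adversary knows, has covariance at least
\[
\Phi:=c'JS^{-2(\alpha+1)}
\]
for a constant $c'>0$. So it can be split as $A+A'$. By Lemma~\ref{lem:cross}, both norms in \eqref{eq:cut} are at most $CJ^{-1/2}\lambda_e^{-\alpha/4}$. This is at most $1/2$ if $\lambda_e\ge c_1J^{-2/\alpha}$ and $c_1$ is large.

In both models Lemma~\ref{lem:public} gives the stated inequality, and Lemma~\ref{lem:clusters} gives the diameters. Finally, suppose that a message of $k$ bits is decoded in another cluster with error probability $P_e$. By Fano's inequality,
\begin{equation}\label{eq:fano}
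(1-P_e)k\le I(W;\View(\Ec))+1 ,
\end{equation}
so no positive rate is securely achievable.
\end{IEEEproof}

We make three remarks.

1) If destinations are chosen uniformly at random, then w.h.p.\ all but a vanishing fraction of the pairs lie in different clusters. Note also that \eqref{eq:fano} does not involve the block length. It limits the total number of secret bits, however long the network operates. A pre-distributed key adds at most its entropy to the right side.

2) The result is not caused by the noise drowning out communication. At $\lambda_e=c_1J^{-1/\alpha}$, active eavesdroppers spend a power of $c_1J^{1-1/\alpha}$ per unit area, and a typical node receives a power of order $\sqrt J$ from them. Both vanish as $J\to0$. What matters is that the adversary \emph{knows} a small part of the noise of each receiver.

3) Beamforming, artificial noise and hierarchical cooperation are all protocols in the sense of Section~\ref{sec:model}. Together with Theorem~\ref{thm:direct}, this shows that they can raise the critical intensity by at most a constant factor over that of multi-hop forwarding with feedback.

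Consider next the dense network of unit area, with legitimate intensity $\lambda=n$ and, in the passive model, emitter intensity $n\lambda_b$ with $\lambda_b\ge\lambda_0$.

\begin{corollary}
Fix $J>0$. In the dense network, under either model, if $\lambda_e/\lambda\ge c_1$, then w.h.p.\ the secrecy capacity is zero between any two nodes at distance greater than $C(\log n)^{p+1}/\sqrt n$.
\end{corollary}
\begin{IEEEproof}
Multiply distances by $\sqrt n$, and $X$ and $V$ by $n^{\alpha/4}$. This gives an extended network with eavesdropper intensity $\lambda_e/\lambda$ and emitter power $Jn^{\alpha/2}$, which exceeds $1$ for large $n$. Theorem~\ref{thm:converse} applies, since it involves no power constraint.
\end{IEEEproof}

\section{Below the Critical Intensity}\label{sec:direct}

We now fix $J\in(0,1]$, and allow any $\lambda_b>0$. The proof has three steps. Lemma~\ref{lem:cells} shows that most cells of a grid are open, in a sense defined below. Lemma~\ref{lem:link} gives a constant secure rate on every link between open cells. Lemma~\ref{lem:routes} routes the traffic over these links.

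In the active model with $\alpha>4$ we also treat \emph{arbitrary attacks}. In such an attack, $V$ is any randomized function of the past observations of the adversary with $|V_e|^2\le J$ for each $e\in\Ec$.

Divide $\Lambda$ into $m\times m$ cells, where $m=\lfloor\sqrt n/a\rfloor$ and $a\ge1$ is a constant. Cells are adjacent if they share a side. Given constants $K_0$, $g\le1$, $\eta$, $D$, $\mu$ and $\mu_b$, a cell is \emph{open} if the following hold, and \emph{closed} otherwise.
\begin{itemize}
\item[(O1)] It contains between $1$ and $K_0$ nodes. Also $g\le|h_{ij}|^2\le1/g$ for every node $i$ in it and every other node $j$ in it or in an adjacent cell.
\item[(O2)] Every node $i$ in it has $\sum_j|h_{ij}|^2\le\eta$, where the sum is over the nodes $j$ with $d_{ij}\ge D$ that lie in cells with at most $K_0$ nodes.
\item[(O3)] Every node $i$ in it has $\sum_{e\in\Ec}|h_{ie}|^2\le\mu$ and $\sum_{v\in\Bc}|h_{iv}|^2\le\mu_b$. For arbitrary attacks we require the stronger condition $(\sum_{e\in\Ec}|h_{ie}|)^2\le\mu=\mu_b$.
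\end{itemize}

\begin{lemma}[Open Cells]\label{lem:cells}
For every $\epsilon>0$ there is $c_0>0$, depending only on $\epsilon,\alpha,\lambda_b$, such that the following holds whenever $\lambda_e\le c_0\lambda^*$. The constants above can be chosen independently of $n$ so that
\begin{equation}\label{eq:params}
\eta\le\min\{g/100,\mu\},\qquad 2J\mu\mu_b=g/100,
\end{equation}
and so that, for every $k\ge1$, any $k$ given cells are all closed with probability at most $\epsilon^k$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cells}.
\end{IEEEproof}

Choose one node in each open cell as its relay. The \emph{links} join each node of an open cell to its relay, and join the relays of adjacent open cells. We color the links with a constant number of colors so that the endpoints of distinct links of one color are at least $D$ apart. The colors take turns, in slots of $N$ channel uses.

\begin{lemma}[Secure Rate per Link]\label{lem:link}
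Under \eqref{eq:params}, all links can simultaneously carry messages at a positive rate that does not depend on $n$. The messages may be relayed over several links, and they remain jointly secret from the adversary.
\end{lemma}

\begin{IEEEproof}
In this proof the network is fixed and $o(1)$ refers to $N\to\infty$. By (O3), the radiated noise at a node of an open cell has energy at most $N(J\mu_b+o(1))$ in a slot, with probability $1-o(1)$. In the passive model we give $V$ to the adversary.

\emph{Public transmission.} Take a binary code of positive rate and relative distance $1/3$, which exists by the Gilbert--Varshamov bound. Send a $0$ as silence and a $1$ as $\pm\sqrt{P_2}$, with a private uniformly random sign. The receiver compares the magnitude of its signal with $|h|\sqrt{P_2}/2$, where $h$ is the gain of the link. An error requires a total disturbance of energy at least $gP_2/4$ in that symbol.

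By (O2), the random signs and the law of large numbers, the total disturbance has energy at most $3N(P_2\eta+J\mu_b+1+o(1))$ with probability $1-o(1)$. For a large constant $P_2$ this is below $0.04\,NgP_2$. The fraction of errors is then below $0.16<1/6$, and the code corrects them. So every link can deliver $O(N)$ public bits in either direction in $O(1)$ slots.

\emph{Probing.} Put $P_1=1/(2\mu)$ and $\beta=gP_1$. On each link $(i,j)$ of the current color, $i$ sends an i.i.d.\ $\CN(0,P_1)$ vector $X$, and $j$ receives $Y$. By \eqref{eq:params}, $P_1\eta\le\beta/100$ and $J\mu_b=\beta/100$. The interference and radiated noise together thus have energy at most $N(\beta/25+o(1))$. At each time they are independent of the current thermal noise, so their inner product with the thermal noise vector is a martingale with increments of bounded variance. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:close}
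\|Y-hX\|^2\le N(1+\beta/10).
\end{equation}

All probing is done before any public transmission. Let $\mathcal O$ consist of the view of the adversary at the end of the probing, together with the vectors $X,Y$ of all other links. Then $\mathcal O$ determines the interference and radiated noise in $Y$. It depends on $X$ only through Gaussian observations of total gain at most $\mu+\eta\le1/P_1$, by (O2), (O3) and reciprocity. Given $\mathcal O$, the entries of $X$ are therefore independent Gaussians of variance at least $P_1/2$. Those of $Y$ are independent Gaussians of a common variance $\sigma^2\ge1+\beta/2$.

\emph{Key extraction.} Node $j$ rounds $Y$ to the nearest point $\hat Y$ of a square grid with a small constant spacing $\Delta$. For $t>0$ put $\psi(t)=(\pi e(1+t\beta)/\Delta^2)^N$. A ball of radius $\sqrt{N\rho}$ in $\mathbb C^N$ has volume at most $(\pi e\rho)^N$. By \eqref{eq:close}, if $\Delta$ is small enough, node $i$ can list at most $\psi(1/5)$ grid points that include $\hat Y$ with probability $1-o(1)$.

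On the other hand, outside an event of probability $o(1)$, the conditional density of $Y$ given $\mathcal O$ is at most $(\pi e\sigma^2)^{-N}e^{o(N)}$. After this event is removed, every value of $\hat Y$ has conditional probability at most $1/\psi(2/5)$.

Since $|h|^2\le1/g$, the point $\hat Y$ has a description of $O(N)$ bits with probability $1-o(1)$. Node $j$ applies a random affine Toeplitz hash with $\lfloor\log_2\psi(1/3)\rfloor$ output bits to this description. It publicly transmits the hash function and the first $\lceil\log_2\psi(1/4)\rceil$ output bits, which takes $O(N)$ bits. With probability $1-o(1)$, these identify $\hat Y$ in the list of node $i$. The remaining output bits are the key, of length
\[
N\log_2\frac{1+\beta/3}{1+\beta/4}-O(1).
\]

We use the leftover hash lemma in the following form \cite{RW}. If, after an event of probability $\epsilon'$ is removed, all conditional probabilities of a variable are at most $2^{-k}$, then an $l$-bit two-universal hash of it is within $2\epsilon'+2^{(l-k)/2}$ of uniform in total variation, given the side information and the hash function. So the entire output is within $o(1)$ of uniform given $\mathcal O$ and the hash functions. The outputs of the other links are determined by these data. Replacing the outputs by uniform ones, one link at a time, shows that all the keys are jointly within $o(1)$ of being uniform and independent of the view of the adversary and the transmitted bits.

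\emph{Forwarding.} On each hop, messages are encrypted with unused key bits as a one-time pad, and are sent by public transmission. With ideal keys and correct decoding, the view of the adversary is independent of the messages. The actual law differs from the ideal one by $o(1)$ in total variation, so the leakage is $o(N)$. Pipelining over a large fixed number of rounds, each with its own keys, makes the start-up loss of multi-hop routes negligible. Finally, a constant proportion of idle slots meets the average power constraint $P$.
\end{IEEEproof}

\begin{lemma}[Routes]\label{lem:routes}
Suppose that any $k$ cells are all closed with probability at most $\epsilon^k$, where $\epsilon\le2^{-10}$. Then w.h.p.\ there is a set of open cells, called served, that omits at most $C\epsilon m^2$ cells, with $C$ an absolute constant, and has the following property. Any traffic in which each node of a served cell sends and receives at most one flow, to and from served cells, can be routed with $O(m)$ flows per link.
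\end{lemma}

\begin{IEEEproof}
Let $w=\lceil(\log m)^2\rceil$. Divide the grid into horizontal strips of between $w$ and $2w$ rows, and likewise into vertical strips. Call two cells $*$-adjacent if they share a side or a corner.

Suppose that a strip has fewer than $w/2$ disjoint open crossings in its long direction. By Menger's theorem and planar duality, it is then crossed in the short direction by a $*$-path of $k\ge w$ cells, at least half of which are closed. Such a path exists with probability at most $m^2\sum_{k\ge w}16^k\epsilon^{k/2}=o(1)$. So w.h.p.\ every strip has at least $w/2$ disjoint open crossings, which we call its highways.

A cell $v$ is served if it is more than $5w$ steps from the boundary and an open path joins it to $\ell_\infty$-distance $4w$ from $v$. An unserved cell away from the boundary is closed or is surrounded by a closed $*$-circuit. It therefore lies in the bounding box of a closed $*$-component $\mathcal A$, and this box has at most $|\mathcal A|^2$ cells.

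At most $22^k$ $*$-connected sets of $k$ cells contain a given cell. So w.h.p.\ no closed component has more than $w$ cells. Let $\Sigma$ be the sum of $|\mathcal A|^2$ over the closed components with at most $w$ cells. Expand $e^{\Sigma/w}=\prod_{\mathcal A}\big(1+(e^{|\mathcal A|^2/w}-1)\big)$. Each term involves disjoint closed sets, so
\[
E\big[e^{\Sigma/w}\big]\le\exp\Big(m^2\sum_{k\le w}(22\epsilon)^k\big(e^{k^2/w}-1\big)\Big)
\le\exp\Big(\frac{m^2}{w}\sum_{k\ge1}k^2(22e\epsilon)^k\Big)\le e^{C'\epsilon m^2/w}
\]
for an absolute constant $C'$. By Markov's inequality, $\Sigma\le2C'\epsilon m^2$ w.h.p. Adding the $O(mw)$ cells near the boundary gives the bound on the number of unserved cells.

The open path from a served cell, stopped at distance $4w$, crosses some strip in its short direction. It thus meets every highway of that strip. A flow follows the path of its source to a highway of the source's strip, moves to a highway of the destination's strip, and follows the path of its destination backwards. If the two strips are perpendicular, their highways intersect. If they are parallel, the flow connects them through a highway of the perpendicular strip that contains its source.

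Each strip is used by $O(wm)$ flows. Sharing them evenly among its highways gives $O(m)$ flows per highway. A cell lies on at most two highways, and on the access paths of $O(w^2)$ flows.
\end{IEEEproof}

\begin{theorem}\label{thm:direct}
Let $\alpha>2$ and $\delta>0$. There is $c_0>0$, depending only on $\alpha,\delta,\lambda_b$, such that the following holds w.h.p.\ for all fixed $J\in(0,1]$ and $P>0$ whenever
\[
\lambda_e\le c_0\lambda^* .
\]
There is a set containing all but $\delta n$ of the legitimate nodes such that, for any traffic within this set in which each node is the source and the destination of at most one flow, all flows simultaneously achieve a secure rate of $\Omega(1/\sqrt n)$. In the active model with $\alpha>4$, this also holds against arbitrary attacks.
\end{theorem}

\begin{IEEEproof}
Let $A\ge1$ be the area of a cell and $n_v$ the number of nodes in cell $v$. By the law of large numbers, $\sum_vn_v^2\le3m^2A^2$ w.h.p. By Lemma~\ref{lem:routes} and the Cauchy--Schwarz inequality, the unserved cells contain at most
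\[
(C\epsilon m^2\cdot3m^2A^2)^{1/2}=\sqrt{3C\epsilon}\,n
\]
nodes. Choose $\epsilon$ so that this is at most $\delta n$, and take $c_0$ from Lemma~\ref{lem:cells}. Each link has a constant secure rate by Lemma~\ref{lem:link}, and carries $O(m)=O(\sqrt n)$ flows by Lemma~\ref{lem:routes}.
\end{IEEEproof}

The scheme also works when the emitters are silent. Taking $J$ small then shows that, with independent noises alone, any constant intensity of colluding passive eavesdroppers can be tolerated. In particular, the conjecture of \cite{KKG}, that a fraction $1-\delta$ of the nodes can be served when $\lambda_e=o(1)$, holds in the present fading model.

\section{Conclusion}\label{sec:conclusion}

We showed that the secrecy capacity of a Poisson wireless network with colluding eavesdroppers undergoes a phase transition whenever part of the noise is radiated. The critical intensity is of order $J^{-2/\alpha}$ for passive eavesdroppers amid sufficiently many ambient emitters, and of order $J^{-1/\alpha}$ for active eavesdroppers. Below it, most nodes keep the multi-hop rate $\Omega(1/\sqrt n)$. Above it, no protocol carries a secret beyond a polylogarithmic distance.

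Several questions remain. 1) The constants $c_0$ and $c_1$ do not match, and we do not know whether there is a single critical point with no intermediate phase. 2) The converse uses the randomness of the fading, and does not cover the pure path loss model of \cite{KKG}. 3) In the passive model the converse needs $\lambda_b\ge\lambda_0$. With fewer emitters than nodes, cooperating receivers may be able to null the radiated noise. 4) The achievability scheme assumes that the nodes know which cells are open, in the same way as \cite{KKG} assumes knowledge of the secrecy zones.

\appendices

\section{Proof of Lemma~\ref{lem:regular}}\label{app:matrices}

We first record two estimates, obtained by the usual net argument \cite{Vershynin}. The second needs no upper bound on the variances. This matters here because the gains are unbounded.

\begin{lemma}\label{lem:gauss}
Let $G$ be an $a\times b$ matrix with independent centered circular Gaussian entries.
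\begin{itemize}
\item[(i)] If all variances are at most $v$ and $t\ge a+b$, then $\|G\|^2\le24vt$ with probability at least $1-e^{-t}$.
\item[(ii)] Suppose that $a\ge2b$, that all variances are positive, and that those in a set $I$ of columns are at least $v$. Then, with probability at least $1-e^{-a}$, the $I\times I$ block of $(G^*G)^{-1}$ has norm at most $4e^8/(va)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
The unit sphere of $\mathbb C^b$ has a $1/4$-net with at most $81^b$ points. The norm of a matrix is at most twice the maximum of $|y^*Gx|$ over such nets. For a positive semidefinite matrix, it is at most twice the maximum of its quadratic form over one net.

(i) For unit vectors $x,y$ we have $\Pr\{|y^*Gx|^2>6vt\}\le e^{-6t}$, and $81^te^{-6t}\le e^{-t}$.

(ii) Write $G=G'+\sqrt v\,\Xi$, where $\Xi$ is independent of $G'$, has i.i.d.\ $\CN(0,1)$ entries in the columns $I$, and is zero elsewhere. For a unit vector $x$ supported on $I$,
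\[
\frac1{x^*(G^*G)^{-1}x}=\min_{z:\,x^*z=1}\|Gz\|^2=\mathrm{dist}^2\big(Gx,\,G(x^\perp)\big).
\]
The standard Gaussian vector $\Xi x$ is independent of $G'$ and of the restriction of $\Xi$ to $x^\perp$. Conditioned on these, the right side is the squared norm of a shifted $\CN(0,vI)$ vector in dimension $k=a-b+1\ge a/2$. Bounding the density by its maximum, this squared norm is at most $e^{-8}vk$ with probability at most $(e^{-8}k)^k/k!\le e^{-7k}$. The union bound over a net gives a failure probability of at most $81^{a/2}e^{-7a/2}\le e^{-a}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:regular}]
Fix a square $Q$ of side $\ell$ and a pair $(\Xc,\Yc)$. Put
\[
\nu=72M^2\tau\ell^2,\qquad\rho=\sqrt{8\nu/\lambda}=24M\ell\sqrt{\tau/\lambda}.
\]
Since $\lambda\ge\lambda_0\tau$, we have $\rho\le\ell/2$ and $\lambda\ell^2\ge32\nu$. For each point of $Q$, a quarter of the disc of radius $\rho$ around it lies in $Q$. This quarter contains $2\pi\nu\ge6\nu$ points of $\Yc$ on average. By the Chernoff bound for Poisson variables, the following all hold except with probability $C\ell^2e^{-\ell^2/3}$:
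\begin{itemize}
\item $|\Xc\cap Q|\le2\tau\ell^2$ and $|\Xc\cap\Nb(Q^+)|\le\nu$;
\item $\lambda\ell^2/2\le|\Yc\cap Q|\le2\lambda\ell^2$;
\item every point of $\Xc\cap Q$ has at least $3\nu$ points of $\Yc\cap Q$ within distance $\rho$.
\end{itemize}
Condition on such positions. Let $G_Q=H[\Yc\cap Q,\Xc\cap\Nb(Q)]$, and take the left inverse $(G_Q^*G_Q)^{-1}G_Q^*$. Then $L_QL_Q^*$ is the block of $(G_Q^*G_Q)^{-1}$ indexed by $\Xc\cap Q$.

Lemma~\ref{lem:gauss}(ii), with $I=\Xc\cap Q$ and $v=(\sqrt2\ell)^{-\alpha}$, gives the first bound in (R1), with $C_1$ depending only on $\alpha$.

For the second bound, fix $i\in\Xc\cap Q$ and keep only the rows within distance $\rho$ of $i$. Deleting rows can only increase $(G_Q^*G_Q)^{-1}$. Lemma~\ref{lem:gauss}(ii), with $I=\{i\}$ and $v=\rho^{-\alpha}$, bounds its $i$th diagonal entry by $4e^8\rho^\alpha/(3\nu)$. Summing over the at most $2\tau\ell^2$ choices of $i$ gives
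\[
\|L_Q\|^2\le\mathrm{tr}(L_QL_Q^*)\le e^8\rho^\alpha\le C_2\lambda^{-\alpha/2}\ell^\alpha .
\]

Lemma~\ref{lem:gauss}(i), with $v=(M\ell)^{-\alpha}$ and $t=3\lambda\ell^2$, gives (R2). Let $\nu$ now be that of the pair whose first member is $\Tc$. The same lemma with $t=2\nu$ gives the first part of (R3). In both cases the rows and columns are disjoint sets of points, so the entries are independent.

Each of these $O(\ell^2)$ applications fails with probability at most $e^{-\ell^2}$. For large $L$, the total failure probability so far is at most $\frac12e^{-\ell^2/4}$.

Finally, the norm in the second part of (R3) is at most the Frobenius norm of the gain matrix of the points of $\Tc$ in a square of side $(2M+1)2L$. This is an almost surely finite random variable whose law does not depend on $n$ or $\lambda_e$. Choose $C_3$ so that it is exceeded with probability at most $\frac12e^{-L^2}\le\frac12e^{-\ell_0^2/4}$.
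\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:cells}}\label{app:cells}

Regard (O3) as two conditions, and assign to each closed cell the first of the four conditions that it violates. Suppose that, for each condition, any $k$ cells are all assigned to it with probability at most $\epsilon_1^k$. Then any $k$ cells are all closed with probability at most $4\cdot2^k\epsilon_1^{k/4}$, which is at most $\epsilon^k$ for small $\epsilon_1$. We prove the supposition for each condition in turn.

\emph{Condition (O1).} Its failure probability is arbitrarily small if we take $a$ large, then $K_0$ large, and then $g$ small. It depends only on a $3\times3$ block of cells. Any $k$ cells include $k/9$ with disjoint blocks, and these fail independently.

For the other conditions, we condition on the positions of the legitimate nodes. Each cell in question has at most $K_0$ nodes. At the cost of a factor $K_0^k$, we may therefore fix one violating node in each cell, at positions $z_1,\dots,z_k$.

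\emph{Condition (O3).} Let $q=2$, or $q=1$ for arbitrary attacks. In both cases $q\alpha/2>2$. Consider an independent Poisson process of intensity $\lambda'$ and a threshold $\mu'\ge\theta_0$, where $\theta_0>0$ is given. Put
\[
T=\sum_{i=1}^k\sum_{v}\min\big\{1,|h_{iv}|^q/(\mu')^{q/2}\big\},
\]
where $v$ runs over this process. If all $k$ nodes have $\sum_v|h_{iv}|^q>(\mu')^{q/2}$, then $T\ge k$. For a point $v$ at position $z$, the $i$th summand has mean at most
\[
\phi_i(z)=\min\big\{1,\big((\mu')^{1/\alpha}|z-z_i|\big)^{-q\alpha/2}\big\}.
\]
We have $\int\phi_i\le C(\mu')^{-2/\alpha}$. Since the $z_i$ lie in distinct cells, $\sum_i\phi_i\le B$ everywhere, where $B$ depends only on $\alpha$ and $\theta_0$. For $t>0$, the Laplace functional of the Poisson process gives
\[
E[e^{tT}]\le\exp\Big(\lambda'\int\big(e^{e^t\sum_i\phi_i}-1\big)\Big)
\le\exp\Big(Ck\,e^{t+e^tB}\,\lambda'(\mu')^{-2/\alpha}\Big).
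\]
Fix $t$ with $K_0e^{1-t}\le\epsilon_1$. If $\lambda'(\mu')^{-2/\alpha}$ is small enough in terms of $\alpha,t,\theta_0$, then $E[e^{tT}]\le e^k$, and Markov's inequality gives the required bound.

In the passive model, apply this first to $\Bc$, with $\theta_0=1$ and a large constant $\mu_b$. Then put $\theta=g/(200\mu_b)$ and $\mu=\theta/J$. In the active model, put $\theta=\sqrt{g/200}$ and $\mu=\mu_b=\theta/\sqrt J$. In both models $2J\mu\mu_b=g/100$ and $\mu\ge\theta$, and $\theta$ does not depend on $J$. Moreover, by \eqref{eq:star},
\[
\lambda_e\mu^{-2/\alpha}=\theta^{-2/\alpha}\lambda_e/\lambda^* .
\]
So the estimate applies to $\Ec$, with $\theta_0=\theta$, once $c_0$ is small.

\emph{Condition (O2).} Put $\eta=\min\{g/100,\theta\}$, which completes \eqref{eq:params}. The total of the $k$ interference sums is a weighted sum of independent unit exponential variables $|\xi_{ij}|^2$. Each weight is at most $2D^{-\alpha}$. For $D\ge10a$, the weights add up to at most $CkK_0D^{2-\alpha}$. We use the Chernoff bound with parameter $D^\alpha/4$, together with $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$. It shows that the total exceeds $k\eta$ with probability at most
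\[
\exp\Big(-\tfrac14D^\alpha k\big(\eta-2CK_0D^{2-\alpha}\big)\Big).
\]
For large $D$ this is at most $(\epsilon_1/K_0)^k$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{GK} P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.

\bibitem{FDTT} M.~Franceschetti, O.~Dousse, D.~N.~C. Tse, and P.~Thiran, ``Closing the gap in the capacity of wireless networks via percolation theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{OLT} A.~\"Ozg\"ur, O.~L\'ev\^eque, and D.~N.~C. Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{KKG} O.~O. Koyluoglu, C.~E. Koksal, and H.~El~Gamal, ``On secrecy capacity scaling in wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012; arXiv:0908.0898.

\bibitem{Shannon} C.~E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, 1949.

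\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, 1975.

\bibitem{VGT} S.~Vasudevan, D.~Goeckel, and D.~Towsley, ``Security-capacity trade-off in large wireless networks using keyless secrecy,'' in \emph{Proc. ACM MobiHoc}, 2010.

\bibitem{CGLT} \c{C}.~\c{C}apar, D.~Goeckel, B.~Liu, and D.~Towsley, ``Secret communication in large wireless networks without eavesdropper location information,'' in \emph{Proc. IEEE INFOCOM}, 2012.

\bibitem{ZFW} J.~Zhang, L.~Fu, and X.~Wang, ``Impact of secrecy on capacity in large-scale wireless networks,'' in \emph{Proc. IEEE INFOCOM}, 2012.

\bibitem{MP} M.~Mirmohseni and P.~Papadimitratos, ``Secrecy capacity scaling in large cooperative wireless networks,'' arXiv:1312.3198.

\bibitem{AW} G.~T. Amariucai and S.~Wei, ``Half-duplex active eavesdropping in fast fading channels: A block-Markov Wyner secrecy encoding scheme,'' arXiv:1002.1313.

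\bibitem{LPC} L.~Li, A.~P. Petropulu, and Z.~Chen, ``MIMO secret communications against an active eavesdropper,'' arXiv:1612.01564.

\bibitem{Haenggi} M.~Haenggi, ``The secrecy graph and some of its properties,'' arXiv:0804.2249.

\bibitem{PW} P.~C. Pinto and M.~Z. Win, ``Percolation and connectivity in the intrinsically secure communications graph,'' arXiv:1008.4161.

\bibitem{SH} A.~Sarkar and M.~Haenggi, ``Percolation in the secrecy graph,'' arXiv:1107.4613.

\bibitem{VI} R.~Vaze and S.~Iyer, ``Percolation on the information-theoretically secure signal to interference ratio graph,'' arXiv:1308.3155.

\bibitem{Maurer} U.~M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, 1993.

\bibitem{LG} A.~Leverrier and R.~Garc\'ia-Patr\'on, ``Percolation of secret correlations in a network,'' arXiv:1107.1664.

\bibitem{MW} U.~M. Maurer and S.~Wolf, ``Unconditionally secure key agreement and the intrinsic conditional information,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.

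\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, 1993.

\bibitem{BR} C.~H. Bennett and C.~J. Riedel, ``On the security of key distribution based on Johnson-Nyquist noise,'' arXiv:1303.7435.

\bibitem{WW} R.~F. Werner and M.~M. Wolf, ``Bound entangled Gaussian states,'' \emph{Phys. Rev. Lett.}, vol.~86, 2001.

\bibitem{NA} M.~Navascu\'es and A.~Ac\'in, ``Gaussian operations and privacy,'' arXiv:quant-ph/0502010.

\bibitem{AD} S.~Armstrong and P.~Dario, ``Elliptic regularity and quantitative homogenization on percolation clusters,'' \emph{Comm. Pure Appl. Math.}, vol.~71, 2018.

\bibitem{Grosshans} F.~Grosshans, G.~Van~Assche, J.~Wenger, R.~Brouri, N.~J. Cerf, and P.~Grangier, ``Quantum key distribution using Gaussian-modulated coherent states,'' \emph{Nature}, vol.~421, 2003.

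\bibitem{RW} R.~Renner and S.~Wolf, ``Simple and tight bounds for information reconciliation and privacy amplification,'' in \emph{Proc. ASIACRYPT}, 2005.

\bibitem{Vershynin} R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
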